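\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bl}{\bullet}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\LGrp}{\mathsf{Lie_\infty Grp}^{\mathrm{fd}}}
\newcommand{\LAlg}{\mathsf{Lie_\infty Alg}^{\mathrm{ft}}}
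\newcommand{\FGrp}{\mathsf{FmlGrp}_\infty}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\FDiff}{FmlDiff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\colim}{colim}

\title{The Lie correspondence for Lie $\infty$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Rogers's differentiation functor, from finite-dimensional Lie $\infty$-groups to finite-type Lie $\infty$-algebras, has a fully faithful left adjoint at the level of $\infty$-categories. Its image consists of the Lie $\infty$-groups with contractible realization. No truncation or nilpotence hypothesis is needed. The correspondence also has a strict form. Every finite-type Lie $\infty$-algebra is isomorphic to the differentiation of such a group, and every $L_\infty$-morphism out of it is exactly the derivative of a smooth morphism defined on an \'etale hypercover. Along the way we prove Rogers's conjecture that formal $\infty$-groups and finite-type Lie $\infty$-algebras form equivalent $\infty$-categories.
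\end{abstract}

\tableofcontents

\section{Introduction}

A Lie $\infty$-group is a simplicial manifold with one vertex whose horn maps are surjective submersions. The basic example is the nerve $B\Gamma$ of a Lie group $\Gamma$. In \cite{Rog}, C.\ Rogers constructed a differentiation functor
\[
\Diff\colon \LGrp\to\LAlg
\]
from finite-dimensional Lie $\infty$-groups to finite-type Lie $\infty$-algebras and their $L_\infty$-morphisms. His main theorem identifies the underlying complex of $\Diff(G)$, computes $\Diff$ for simplicial Lie groups, and shows that $\Diff$ is exact. It leaves open which algebras and morphisms lie in the image, and how much of $G$ can be recovered from $\Diff(G)$. For ordinary Lie groups these questions are answered by Lie's theorems. In this paper we answer them for Lie $\infty$-groups.

Let $\|G\|$ be the fat realization of $G$. We call $G$ \textbf{$n$-connected} if $\|G\|$ is $(n+1)$-connected, and \textbf{$\infty$-connected} if $\|G\|$ is contractible. Thus $B\Gamma$ is $n$-connected exactly when the space $\Gamma$ is. A \textbf{Lie $n$-group} is a Lie $\infty$-group whose horns of dimension greater than $n$ have unique fillers. We write $\Map$ for mapping spaces in the $\infty$-categories obtained by inverting the weak equivalences $W$.

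\begin{maintheorem}[Thm.\ \ref{thm:lie}]\label{main1}
The functor $\Diff$ has the following properties.
\begin{enumerate}
\item Every Lie $\infty$-group receives a level-wise local diffeomorphism from an $\infty$-connected one. A morphism $f$ between $\infty$-connected Lie $\infty$-groups is a weak equivalence if and only if $\Diff(f)$ is a quasi-isomorphism.
\item Let $1\le n\le\infty$, let $G$ be $n$-connected, and let $H$ be a Lie $n$-group. Then
\[
\Map(G,H)\to\Map(\Diff G,\Diff H)
\]
is an equivalence. Moreover, every $L_\infty$-morphism $\Diff G\to\Diff H$ is \underline{equal} to $\Diff(f)\circ\Diff(p)^{-1}$ for some \'etale hypercover $p\colon U\to G$ and some morphism $f\colon U\to H$. The connectivity hypothesis cannot be lowered.
\item Every finite-type Lie $\infty$-algebra is \underline{isomorphic} to $\Diff(G)$ for some $\infty$-connected Lie $\infty$-group $G$.
\item The functor $\LGrp[W^{-1}]\to\LAlg[W^{-1}]$ has a fully faithful left adjoint, whose essential image consists of the $\infty$-connected Lie $\infty$-groups.
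\end{enumerate}
\end{maintheorem}

The functor $\Diff$ is the composite of formal completion with a functor $\FDiff$ defined on formal $\infty$-groups. Our first step is to prove the conjecture of \cite[Rmk.\ 3.18]{Rog} about $\FDiff$, together with a 1-categorical refinement.

\begin{maintheorem}[Thm.\ \ref{thm:formal}]\label{main2}
Over any field of characteristic zero, $\FDiff$ induces an equivalence $\FGrp[W^{-1}]\simeq\LAlg[W^{-1}]$. As a functor of 1-categories it is full and essentially surjective, and it reflects isomorphisms.
\end{maintheorem}

\subsection{Earlier work}
The integration of $L_\infty$-algebras goes back to D.\ Sullivan \cite{Sul}, E.\ Getzler \cite{Get} and A.\ Henriques \cite{Hen}. Rogers and J.\ Wolfson \cite{RW} proved that Henriques' integration is weakly equivalent to a finite-dimensional Lie $\infty$-group. Statement (3) above is a different form of Lie's third theorem, since it identifies the differentiation of the group constructed. We take two ideas from \cite{RW}: to start from a good \'etale hypercover of $B\Gamma$, and to climb the Postnikov tower of the algebra. Both \cite{Rog} and \cite{RW} announce a sequel on Lie's second theorem, in which $\Diff$ is shown to be left inverse to integration. We have not seen that work, and it may overlap with Theorem \ref{main1}.

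In derived differential topology, J.\ Nuiten \cite{Nui} attaches Lie algebroids to higher stacks by way of formal moduli problems. He proves a van Est theorem, integrates morphisms under connectivity hypotheses, and integrates finite-dimensional $L_\infty$-algebras. For finite $n$, the equivalence in (2) is the counterpart of his result for Rogers's functor. Our main contributions are the untruncated case, the adjunction (4), the strict statements, and Theorem \ref{main2}.

A.\ Cabrera and M.\ del Hoyo \cite{CdH} differentiate arbitrary simplicial manifolds. They use d\'ecalage to prove a van Est theorem under a connectivity hypothesis on the fibers of the face maps. We need a version with coefficients whose hypothesis involves only $\|G\|$, and we prove it in Prop.\ \ref{prop:vanest}, also by d\'ecalage. The adjunction underlying $\Diff$ is due to J.\ Pridham \cite{Pri}, and Theorem \ref{main2} is a finite-type, non-derived relative of his comparison of simplicial and dg deformation theories. Computing mapping spaces as colimits over hypercovers is an idea of Verdier and K.\ Brown \cite{Bro}; see \cite{BS} for its formulation with pro-objects.

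We do not treat Lie $\infty$-groupoids with more than one object, and we do not compare the left adjoint in (4) with Henriques' functor.

\subsection{Summary of the paper}
Section \ref{sec:towers} introduces \emph{towers}, which are built by repeatedly adjoining a primitive of a cocycle. Maps into a tower are controlled by cochains. In Section \ref{sec:formal} we compare formal cochains with Chevalley--Eilenberg cochains, deduce that every formal $\infty$-group is a tower, and prove Theorem \ref{main2}. Section \ref{sec:global} contains the global geometry: a model for mapping spaces, $\infty$-connected covers, a Whitehead theorem, and two van Est theorems. In Section \ref{sec:lie} we show that every $\infty$-connected Lie $\infty$-group is weakly equivalent to a tower, and prove Theorem \ref{main1}. The construction of \'etale hypercovers is deferred to Appendix \ref{app}.

\subsection{Notation and conventions}
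Manifolds are Hausdorff, second countable and finite-dimensional. The field $\kk$ has characteristic zero, and $\kk=\R$ whenever manifolds appear. We regard formal $\infty$-groups as simplicial formal schemes. We write $\wh G$ for the completion of $G$ at the base point, and $T_\bl G$ for the simplicial tangent space there. From now on $\Diff$ also denotes $\FDiff$, so that $\Diff G=\Diff\wh G$. We write $\CE(L)$ for the Chevalley--Eilenberg \emph{cochain algebra} of $L$. Cosimplicial objects have the differential $\delta=\sum(-1)^id^i$.

The degree $m$ \emph{matching map} of $Q\to G$ is
\[
Q_m\to \Hom(\pa\Delta^m,Q)\times_{\Hom(\pa\Delta^m,G)}G_m .
\]
A \emph{hypercover} is a morphism whose matching maps are surjective submersions. It is \emph{\'etale} if they are also local diffeomorphisms, in which case $\wh Q=\wh G$. The target of the degree $m$ matching map is obtained from $G_m$ by successive pullbacks of the lower matching maps. So it is a manifold as soon as these are submersions.

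An inclusion of finite simplicial sets is an \emph{expansion} if it is a finite composite of pushouts of horn inclusions. Restriction of maps into a Lie $\infty$-group along an expansion is representable by surjective submersions. The pushout-product and the pushout-join of an expansion with an inclusion are again expansions; see \cite{BG,Mos}.

\section{Mapping spaces, cochains and towers}\label{sec:towers}

In this section, ``$\infty$-group'' means either a Lie $\infty$-group or a formal $\infty$-group.

\subsection{Recollections on differentiation}
A \textbf{test object} is either a reduced simplicial manifold, or a reduced simplicial object in formal spectra of complete local Noetherian $\kk$-algebras with residue field $\kk$. Objects of the second kind are called \textbf{infinitesimal}. A morphism from an infinitesimal object to a Lie $\infty$-group $H$ means a morphism to $\wh H$.

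Let $N$ and $K$ denote cosimplicial normalization and its inverse. Let $B$ be a finite-type commutative dg algebra with $B^0=\kk$. The dual of the shuffle map makes $KB$ a cosimplicial algebra, and $X_B:=\Spec KB$ is an infinitesimal test object. Put $X_L:=X_{\CE(L)}$. We use the following results of \cite[Thm.\ 2.39, Thm.\ 3.9, Props.\ 3.11--3.12, Thm.\ 3.17]{Rog}.
\begin{itemize}
\item[(R1)] There is a natural bijection $\Hom(X_B,H)\cong\Hom(\CE(\Diff H),B)$. In particular $\Hom(X_L,H)\cong\Hom(L,\Diff H)$, and there is a counit $\epsilon\colon X_{\Diff H}\to H$.
\item[(R2)] The graded algebra $\CE(\Diff H)$ is free. The counit identifies its indecomposables with the normalization of the cotangent space of $H$ at the base point.
\item[(R3)] For a Lie group or formal group $\Gamma$, $\Diff(B\Gamma)$ is naturally the Lie algebra of $\Gamma$.
\item[(R4)] $\Diff$ preserves weak equivalences, and on formal $\infty$-groups it also reflects them.
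\end{itemize}
If $\fk$ is a Lie algebra, then $L_\infty$-morphisms $L\to\fk$ are the same as Lie algebra maps $H_0(L)\to\fk$. We also use the minimal model theorem \cite[\S4.5]{Kon}: every $L$ is isomorphic to the product of a minimal $L_\infty$-algebra and an acyclic abelian one.

\subsection{Simplicial mapping spaces}
For a reduced $X$ and a finite simplicial set $A$, put $X\wedge A_+=(X\times A)/(\ast\times A)$. For an $\infty$-group $H$, let $H^A$ be the reduced simplicial sheaf whose $m$-simplices are the maps $(\Delta^m/\sk_0\Delta^m)\wedge A_+\to H$. Maps $X\to H^A$ are then maps $X\wedge A_+\to H$, and $(H^A)^{A'}=H^{A\times A'}$. Define a simplicial set by
\[
\uHom(X,H)_n:=\Hom(X,H^{\Delta^n}).
\]
A homotopy between maps $X\to B\Gamma$ is conjugation by its value at the base point. Hence $(B\Gamma)^{\Delta^n}=B\Gamma$, and $\uHom(X,B\Gamma)$ is discrete.

\begin{lemma}\label{lem:cotensor}
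Let $p\colon H\to H'$ be a morphism of $\infty$-groups, and let $A\subseteq A'$ be finite simplicial sets.
\begin{enumerate}
\item Suppose that $p$ is a hypercover, or that $H'=\ast$ and $A\subseteq A'$ is an expansion. Then the pullback of $H^{A'}\to H^A\times_{H'^A}H'^{A'}$ to any $\infty$-group is a hypercover of $\infty$-groups.
\item $H^{\Delta^\bl}$ is a simplicial object in $\infty$-groups whose structure maps are weak equivalences.
\item Every weak equivalence is a section of a hypercover followed by a hypercover.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $m\ge1$, the degree $m$ matching map is a pullback of the restriction map, relative to $p$, along
\[
\pa\Delta^m\times A'\cup\Delta^m\times A\subseteq\Delta^m\times A'.
\]
This is a composite of pullbacks of matching maps of $p$ in the first case, and of horn maps of $H$ in the second. Representability follows by induction on $m$.

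(2) Apply (1) to the inclusion of a vertex in $\Delta^n$, and use 2 out of 3.

(3) If $p$ is a weak equivalence, then the mapping path fibration $H\times_{H'}\operatorname{Path}(H')\to H'$ is a hypercover \cite[Rmks.\ 2.23, 2.27]{Rog}. Keep only the simplices all of whose vertices are the base point. This replaces the matching maps in positive degrees by pullbacks, so $H\times_{H'}H'^{\Delta^1}\to H'$ is a hypercover. The projection to $H$ is a hypercover by (1), and constant paths give its section.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $(\mathsf C,W)$ be a relative category, and let $H_\bl$ be a simplicial object of $\mathsf C$ with structure maps in $W$. There is a natural map
\[
\kappa\colon\Hom(X,H_\bl)\to\Map(X,H_0),
\]
compatible with functors that preserve $W$. If $X\mapsto\Hom(X,H_\bl)$ sends $W$ to weak equivalences, then $\kappa$ is an equivalence.
\end{lemma}

\begin{proof}
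As a presheaf of spaces, $\Hom(-,H_\bl)$ is the colimit of the representables $\Hom(-,H_n)$. Its left Kan extension along $\gamma\colon\mathsf C\to\mathsf C[W^{-1}]$ is the colimit of the essentially constant diagram $\Map(-,H_n)$, which is $\Map(-,H_0)$. Let $\kappa$ be the unit of $\gamma_!\dashv\gamma^*$. This unit is an equivalence on presheaves that invert $W$.
\end{proof}

\subsection{Cochains}
A \textbf{representation} of a test object $X$ is a morphism $\rho\colon X\to B\GL(V)$ with $V$ finite-dimensional. Equivalently, it is a $\GL(V)$-valued function on $X_1$ with $d_1^*\rho=(d_2^*\rho)(d_0^*\rho)$. Twist the zeroth coface of $\cO(X)\otimes V$ by the value of $\rho$ on the first edge, and let $C^*(X;\rho)$ be the normalized complex. Put $\omega=\rho-1$. Then
\[
\delta\omega+\omega\cup\omega=0,\qquad \delta_\rho=\delta+\omega\cup(-).
\]
Let $\bar C^*(X;\rho)$ be the part in positive degrees. It is the normalization of the cosimplicial subspace $\bar\cO(X)\otimes V$ of functions vanishing at the base point.

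The Alexander--Whitney map is left inverse to the shuffle map on normalized chains. So the cup product on $NKB=B$ is the product of $B$. Representations of $X_B$ are therefore the elements $\omega\in B^1\otimes\End V$ with $d\omega+\omega^2=0$, and
\begin{equation}\label{eq:XB}
C^*(X_B;\rho)=(B\otimes V,\ d+\omega).
\end{equation}

\begin{definition}
A morphism $X\to X'$ of test objects is a \textbf{cochain equivalence} if $\bar C^*(X';\rho)\to\bar C^*(X;\rho)$ is a surjective quasi-isomorphism for every representation $\rho$ of $X'$.
\end{definition}

\subsection{Towers}
Let $T$ be an $\infty$-group with a representation $\rho$. Let $k\ge1$, and let $c\in C^{k+1}(T;\rho)$ be a cocycle. Define $T(c)$ by
\begin{equation}\label{eq:step}
\Hom(X,T(c))=\{(f\colon X\to T,\ a\in C^k(X;f^*\rho)) : \delta_{f^*\rho}\,a=f^*c\}.
\end{equation}
Its $m$-simplices are pairs of a simplex $t\in T_m$ and a primitive of $t^*c$ on $\Delta^m$. Trivializing $t^*\rho$ and contracting $\Delta^m$ to its first vertex gives
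\[
T(c)_m\cong T_m\times Z^k(\Delta^m;V),
\]
where the second factor is completed at $0$ in the formal case. Restriction of cochains from $\Delta^m$ to a horn is a surjective quasi-isomorphism, so $T(c)\to T$ is a Kan fibration. It is an isomorphism in degrees less than $k$.

A \textbf{tower over $T^{(0)}$} is the limit $T$ of a sequence $T^{(j+1)}=T^{(j)}(c_j)$ which is either finite or has $k_j\to\infty$. The sequence stabilizes in each simplicial degree, so $T$ is an $\infty$-group. In the smooth case each $T_m\to T^{(0)}_m$ is a homotopy equivalence, so $\|T\|\simeq\|T^{(0)}\|$.

\begin{lemma}\label{lem:lift}
Let $X\to X'$ be a cochain equivalence and $T$ a tower over $T^{(0)}$. Then
\[
\uHom(X',T)\to\uHom(X,T)\times_{\uHom(X,T^{(0)})}\uHom(X',T^{(0)})
\]
is a trivial Kan fibration.
\end{lemma}

\begin{proof}
It suffices to treat one step $T=T^{(0)}(c)$. A lifting problem consists of a map $f\colon X'\wedge\Delta^n_+\to T^{(0)}$, together with primitives of $f^*c$ on $X\wedge\Delta^n_+$ and on $X'\wedge\pa\Delta^n_+$ that agree on $X\wedge\pa\Delta^n_+$. We must extend them to a primitive on $X'\wedge\Delta^n_+$.

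Since $\uHom(X',B\GL(V))$ is discrete, $f^*\rho$ is pulled back from $X'$. Let $J$ be the kernel of the surjection $\bar\cO(X')\otimes V\to\bar\cO(X)\otimes V$ of twisted cosimplicial vector spaces. Let $I$ be the cosimplicial vector space of functions on $\Delta^n$ that vanish on $\pa\Delta^n$. Restriction from reduced cochains on $X'\wedge\Delta^n_+$ to compatible pairs is surjective, with kernel $N(J\otimes I)$. This kernel is acyclic by the Eilenberg--Zilber theorem, because $J$ is acyclic. Extend the given pair to any cochain $a$. Then $f^*c-\delta a$ is a cocycle in the kernel, so it equals $\delta b$ with $b$ in the kernel. The required primitive is $a+b$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $L\in\LAlg$, and let $T^{(0)}$ be an $\infty$-group with $\Diff T^{(0)}\cong H_0(L)$. Suppose that for every finite tower $S$ over $T^{(0)}$, the counit $X_{\Diff S}\to S$ is a cochain equivalence and induces a bijection on representations. Then some tower $T$ over $T^{(0)}$ has $\Diff T\cong L$.
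\end{lemma}

\begin{proof}
We claim that $\CE(L)$ is the union of a sequence $\CE(H_0L)=B_0\subseteq B_1\subseteq\cdots$ of the following kind. Each $B_{j+1}$ is obtained by freely adjoining to $B_j$ the components of a $V$-valued generator $x$ of degree $k_j$, with
\begin{equation}\label{eq:dx}
dx+\omega x=\bar c,\qquad \omega\in B_j^1\otimes\End V,\quad \bar c\in B_j^{k_j+1}\otimes V,
\end{equation}
and $k_j\to\infty$ if the sequence is infinite.

Decompose $L$ by the minimal model theorem. In the minimal factor, adjoin the generators of each degree $k\ge2$ at once. Their differentials are decomposable of degree $k+1<2k$, so they have the form \eqref{eq:dx}. The algebra of the acyclic factor is free on pairs $y,dy$. Adjoin $dy$ with $\bar c=0$, and then $y$ with $\bar c=dy$. Interleaving these steps by degree proves the claim.

The equation $d^2x=0$ says that $d\omega+\omega^2=0$ and $(d+\omega)\bar c=0$. Suppose that $\CE(\Diff T^{(j)})\cong B_j$. By hypothesis, $\omega$ comes from a representation $\rho$ of $T^{(j)}$. A surjective quasi-isomorphism is surjective on cocycles, so $\bar c$ is the image of a cocycle $c\in C^{k_j+1}(T^{(j)};\rho)$. Put $T^{(j+1)}=T^{(j)}(c)$. By \eqref{eq:XB} and \eqref{eq:step},
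\[
\Hom(X_B,T^{(j+1)})\cong\Hom(B_{j+1},B)
\]
naturally in $B$. So $\CE(\Diff T^{(j+1)})\cong B_{j+1}$ by (R1), compatibly with the previous stage. The same identification holds in the limit.
\end{proof}

\section{Formal $\infty$-groups}\label{sec:formal}

\subsection{The formal van Est theorem}

\begin{proposition}\label{prop:formalVE}
Let $\cG$ be a formal $\infty$-group. The counit $\epsilon\colon X_{\Diff\cG}\to\cG$ is a cochain equivalence. It induces a bijection on morphisms to $B\Gamma$ for every formal group $\Gamma$.
\end{proposition}

\begin{proof}
Put $A=\cO(\cG)$ and $B=\CE(\Diff\cG)$. Let $\mm\subset A$ be the maximal ideal and $M=\mm/\mm^2$. Filter $A$ by the powers of $\mm$ and $B$ by word length. Both filtrations are complete, and $\epsilon^*\colon A\to KB$ respects them. By (R2), the normalization of the $r$th graded piece of $\epsilon^*$ is the map
\begin{equation}\label{eq:shuffle}
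N(\Sym^rM)\to\Sym^r(NM)
\end{equation}
induced by the dual shuffle map $N(M^{\otimes r})\to(NM)^{\otimes r}$. The latter is an $S_r$-equivariant surjective quasi-isomorphism. In characteristic zero, it follows that \eqref{eq:shuffle} is a surjective quasi-isomorphism. The twisting term $\omega\cup(-)$ raises the filtration, so completeness gives the first assertion.

Put $I_r=\mm^r\cap\ker\epsilon^*$. Then $A/I_1=KB$ and $A=\varprojlim A/I_r$. The kernel $J_r$ of $A/I_{r+1}\to A/I_r$ is annihilated by $\mm$ and vanishes in degree $0$. Its normalization is the kernel of \eqref{eq:shuffle}, so it is acyclic.

A morphism $\Spec(A/I_r)\to B\Gamma$ is a $\Gamma$-valued $1$-cocycle. We lift it across the central extension by $J_r\otimes\fk$, where $\fk$ is the Lie algebra of $\Gamma$. The obstruction lies in $H^2(J_r)\otimes\fk=0$. The lifts form a torsor under $Z^1(J_r)\otimes\fk=H^1(J_r)\otimes\fk=0$. So there is a unique lift at every stage.
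\end{proof}

Call an $L_\infty$-morphism \emph{injective} if its linear part is injective.

\begin{lemma}\label{lem:qiso}
If $L\to L'$ is an injective quasi-isomorphism, then $X_L\to X_{L'}$ is a cochain equivalence and induces a bijection on morphisms to every $B\Gamma$.
\end{lemma}

\begin{proof}
On indecomposables, $\CE(L')\to\CE(L)$ is a surjective quasi-isomorphism. Filtering \eqref{eq:XB} by word length gives the first assertion. The second holds because $H_0(L)\cong H_0(L')$.
\end{proof}

\subsection{The formal correspondence}

\begin{theorem}\label{thm:formal}
The functor $\Diff\colon\FGrp\to\LAlg$ is full and essentially surjective, reflects isomorphisms, and induces an equivalence of $\infty$-categories. More precisely, for all $\cG,\cH\in\FGrp$ the map
\begin{equation}\label{eq:formalfib}
\uHom(\cG,\cH)\to\Hom\bigl(\Diff\cG,\Diff(\cH^{\Delta^\bl})\bigr)
\end{equation}
is a trivial Kan fibration, and $\kappa$ identifies its source and target with the respective mapping spaces.
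\end{theorem}

\begin{proof}
Suppose $\Diff(f)$ is invertible. By (R2) and the Dold--Kan correspondence, $f$ is invertible on tangent spaces in every degree. So $f$ is invertible, by the formal inverse function theorem.

Given $L$, let $\Gamma$ be the formal group defined by the Campbell--Hausdorff series of $H_0(L)$. By Prop.\ \ref{prop:formalVE} and Lemma \ref{lem:realize}, there is a tower $T$ over $B\Gamma$ with $\Diff T\cong L$. This proves essential surjectivity.

Let $T$ be any tower over some $B\Gamma$. By (R1), the target of \eqref{eq:formalfib} for $\cH=T$ is $\uHom(X_{\Diff\cG},T)$. So \eqref{eq:formalfib} is a trivial fibration for $\cH=T$, by Prop.\ \ref{prop:formalVE} and Lemma \ref{lem:lift}. Now let $\cH$ be arbitrary, and choose $T$ with $\Diff\cH\cong\Diff T$. This isomorphism lifts to a morphism $\cH\to T$, which is then invertible. Thus every formal $\infty$-group is a tower, and \eqref{eq:formalfib} is always a trivial fibration. Its surjectivity on vertices is fullness.

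By Lemmas \ref{lem:lift} and \ref{lem:qiso}, the functor $L\mapsto\uHom(X_L,\cH)$ inverts injective quasi-isomorphisms. Let $\varphi\colon L\to L'$ be any quasi-isomorphism, and let $i\colon L_{\min}\to L$ be the inclusion of the minimal factor. Both $i$ and $\varphi i$ are injective quasi-isomorphisms, so the functor inverts $\varphi$. By \eqref{eq:formalfib} and (R4), $\uHom(-,\cH)$ inverts weak equivalences too. Lemma \ref{lem:kappa} now applies to both sides of \eqref{eq:formalfib}. Hence $\Diff$ is fully faithful after localization.
\end{proof}

\section{Lie $\infty$-groups}\label{sec:global}

\subsection{Stacks and shapes}
A simplicial manifold $X$ presents an object $[X]$ of the hypercomplete $\infty$-topos of stacks on manifolds. Equivalences there are detected on the stalks at $0\in\R^d$, for $d\ge0$. A morphism of Lie $\infty$-groups is a weak equivalence if and only if it induces an equivalence of stacks \cite[Prop.\ 6.7]{RZ}. We use two standard facts.
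\begin{itemize}
\item[(S1)] The constant stack functor is fully faithful. It has a left adjoint $\sh$ that preserves finite products, and $\sh[X]\simeq\|X\|$. See \cite[\S4.3]{ADH} and \cite{Car}.
\item[(S2)] Let $\mathcal F$ be a sheaf of $C^\infty$-modules on the category of manifolds over a fixed stack. It is fine on each manifold, so the complex $\mathcal F(X_\bl)$ computes the cohomology of $[X]$ with coefficients in $\mathcal F$. In particular, $\mathcal F(X_\bl)$ is invariant under stalkwise weak equivalences over that stack.
\end{itemize}
Let $\Omega G$ be the loop group of $[G]$. Then $[G]$ is the realization of the bar construction on $\Omega G$, so $\|G\|$ is a delooping of $\sh(\Omega G)$. Thus $G$ is $\infty$-connected if and only if $\sh(\Omega G)\simeq\ast$.

For a Lie $\infty$-groupoid $X$, let $TX$ be the simplicial \emph{set} of all tangent vectors, and let $X(\mathrm{pt})$ be the simplicial set of points. The projection $TX\to X(\mathrm{pt})$ is a Kan fibration, because the horn maps are submersions.

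We write $\Dec X$ for the simplicial object $X_{\bl+1}$, mapping to $X$ by forgetting the last vertex. For a Lie $\infty$-group $X$, the map $\Dec X\to X$ is a Kan fibration with stalkwise contractible source. Pullbacks of it are Lie $\infty$-groupoids \cite[Lem.\ 2.12]{Rog}.

\subsection{Mapping spaces via \'etale hypercovers}
Following \cite{RW}, call a simplicial manifold \textbf{good} if all its components, in all degrees, are contractible.

\begin{proposition}\label{prop:etale}
Let $Q\to G$ be a hypercover of Lie $\infty$-groups. There are a good Lie $\infty$-group $U$, an \'etale hypercover $U\to G$, and a lift $s\colon U\to Q$. If a section $\hat s$ of $\wh Q\to\wh G$ is given, then $s$ can be chosen with Taylor series $\hat s$.
\end{proposition}

The proof is in Appendix \ref{app}.

Fix $G$. We construct an inverse system $(U^i)_{i\in I}$ of \'etale hypercovers of $G$ over a directed poset. Start with the one-term system $G$, indexed by $I_0$. Given a system on $I_r$, let $I_{r+1}$ consist of the pairs $(i,F)$, where $i\in I_r$ and $F$ is a finite set of \'etale hypercovers of objects $U^{i'}$ with $i'\le i$. Here we use one representative of each isomorphism class, and order the pairs componentwise. Let $U^{(i,F)}$ be the fiber product over $U^i$ of the pullbacks of the members of $F$. Identify $i$ with $(i,\emptyset)$, and put $I=\bigcup_rI_r$. By Prop.\ \ref{prop:etale}, the system has the following property.
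\begin{itemize}
\item[(P)] For every hypercover $Q\to U^i$, some $U^j\to U^i$ lifts to $Q$. The Taylor series of the lift can be any prescribed formal section.
\end{itemize}
Define
\[
\uHom^\sharp(G,H):=\colim_i\uHom(U^i,H).
\]
Since $\wh{U^i}=\wh G$, taking Taylor series gives a map
\[
\tau\colon\uHom^\sharp(G,H)\to\uHom(\wh G,\wh H).
\]

\begin{proposition}\label{prop:map}
\mbox{}
\begin{enumerate}
\item The functor $\uHom^\sharp(G,-)$ sends hypercovers to trivial Kan fibrations and inverts weak equivalences.
\item The map $\tau$ is a Kan fibration.
\item The map $\kappa\colon\uHom^\sharp(G,H)\to\Map(G,H)$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A lifting problem for $\pa\Delta^n\subset\Delta^n$ is defined on some $U^i$. Its solutions are the sections of a hypercover of $U^i$, by Lemma \ref{lem:cotensor}(1). Apply (P). The second assertion follows from Lemma \ref{lem:cotensor}(3).

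(2) A horn in the source is a map $U^i\to H^{\Lambda^n_k}$. The pullback of $H^{\Delta^n}$ is a hypercover of $U^i$, and a filler in the target is a formal section of it. Apply (P) again.

(3) Consider functors from $\LGrp$ to spaces, and call such a functor \emph{local} if it inverts $W$. Put $h=\colim_i\Hom(U^i,-)$. Every $U^i\to G$ lies in $W$, so the universal map from $h$ to a local functor is
\[
\lambda\colon h\to h':=\Map(G,-).
\]
For any functor $F$, put $(\Theta F)(H)=\colim_{\Delta^{\mathrm{op}}}F(H^{\Delta^\bl})$. The natural map $\eta_F\colon F\to\Theta F$ is an equivalence when $F$ is local. We have $\Theta h=\uHom^\sharp(G,-)$ and $\kappa=\eta_{h'}^{-1}\circ\Theta\lambda$.

By (1), $\Theta h$ is local, so $\eta_h\simeq b\lambda$ for some $b\colon h'\to\Theta h$. Then $\kappa b\lambda\simeq\kappa\eta_h\simeq\lambda$, and so $\kappa b\simeq\mathrm{id}$. On the other hand, $\Theta b\circ\Theta\lambda\simeq\Theta(\eta_h)$. The space $(\Theta\Theta h)(H)$ is the realization of the bisimplicial set $h(H^{\Delta^m\times\Delta^n})$, and exchanging $m$ and $n$ exchanges $\Theta(\eta_h)$ with $\eta_{\Theta h}$. The latter is an equivalence since $\Theta h$ is local. Hence $\kappa$ also has a left inverse.
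\end{proof}

\subsection{$\infty$-connected covers}

\begin{proposition}\label{prop:cover}
For every Lie $\infty$-group $H$ there are an $\infty$-connected Lie $\infty$-group $\wt H$ and a level-wise local diffeomorphism $\wt H\to H$ such that
\[
\uHom^\sharp(G,\wt H)\to\uHom^\sharp(G,H)
\]
is a trivial Kan fibration for all $\infty$-connected $G$. If $H$ is good and $n$-connected, with $n$ finite, then $\wt H\to H$ can be chosen bijective in degrees $\le n$ and surjective in degree $n+1$.
\end{proposition}

\begin{proof}
By Props.\ \ref{prop:etale} and \ref{prop:map}(1), we may assume that $H$ is good. The countable reduced simplicial set $\pi_0H$ of level-wise components then has the homotopy type of $\|H\|$. Choose a weak equivalence $\pi_0H\to\Pi$ to a countable minimal Kan complex, and put $Y=H\times_\Pi\Dec\Pi$. This is a good Lie $\infty$-groupoid with a discrete set of vertices, and $Y\to H$ is a level-wise local diffeomorphism. Moreover
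\[
\|Y\|\simeq\pi_0H\times_\Pi\Dec\Pi\simeq\ast .
\]
Let $\wt H\subseteq Y$ consist of the simplices all of whose vertices are the base point. It is open and closed in each degree, and it is a Lie $\infty$-group. Since $\|Y\|$ is connected and $Y_0$ is discrete, every stalk of $Y$ is a connected Kan complex. So $\wt H\to Y$ is a stalkwise weak equivalence, and $\|\wt H\|\simeq\ast$.

Consider a lifting problem for $\pa\Delta^r\subset\Delta^r$, defined on $U^i$. By (P), it suffices to solve it on a good \'etale hypercover $V$ of $U^i$. Maps from $V$ to discrete objects factor through $\pi_0V$. So the problem is to lift against $\Dec\Pi\to\Pi$ along the inclusion
\[
\pi_0V\wedge\pa\Delta^r_+\subseteq\pi_0V\wedge\Delta^r_+.
\]
Both sides are weakly contractible, because $\pi_0V\simeq\|G\|\simeq\ast$. So a lift exists. Its source has only one vertex, so the resulting map to $Y$ lands in $\wt H$.

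Finally, if $H$ is $n$-connected, then $\Pi_m$ is a point for $m\le n+1$ by minimality. This gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:whitehead}
Let $f\colon G\to H$ be a morphism of $\infty$-connected Lie $\infty$-groups. If $\Diff(f)$ is a quasi-isomorphism, then $f$ is a weak equivalence.
\end{proposition}

\begin{proof}
The Lie $\infty$-groupoid $F=G\times_H\Dec H$ presents the fiber of $[G]\to[H]$. It suffices to show that $[F]\simeq\ast$.

The Kan fibrations $TG\to G(\mathrm{pt})$ and $TH\to H(\mathrm{pt})$ have connected bases. On their fibers, $f$ induces the weak equivalence $T_\bl G\to T_\bl H$. So the square they form is homotopy cartesian. Taking homotopy fibers in the other direction, we find that the Kan fibration $TF\to F(\mathrm{pt})$ is a weak equivalence, hence a trivial fibration.

We deduce by induction that each map $F_m\to\Hom(\pa\Delta^m,F)$ is a submersion. If this holds below degree $m$, then $\Hom(\pa\Delta^m,F)$ is a manifold with tangent bundle $\Hom(\pa\Delta^m,TF)$. The lifting property of $TF\to F(\mathrm{pt})$ for $\pa\Delta^m\subset\Delta^m$ then says exactly that the map in degree $m$ is a submersion.

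A submersion has a local section through every point. So evaluation at $0$, from the stalk of $F$ at $0\in\R^d$ to $F(\mathrm{pt})$, is a trivial Kan fibration. Hence $[F]$ is a constant stack. On the other hand, $[F]$ is the homotopy quotient $\Omega H/\Omega G$. By (S1), its shape is $\sh(\Omega H)/\sh(\Omega G)\simeq\ast$. A constant stack with contractible shape is a point.
\end{proof}

\subsection{Van Est theorems}

\begin{proposition}\label{prop:degone}
Let $G$ be $\infty$-connected, and let $\Gamma$ be a Lie group with Lie algebra $\fk$. Then $\Hom(G,B\Gamma)\to\Hom(\Diff G,\fk)$ is a bijection.
\end{proposition}

\begin{proof}
Let $e\in G_1$ be the base point. Let $\g$ be the vector space $\pi_1(T_\bl G)=H_0(\Diff G)$, a quotient of $T_eG_1$. Call a form $\eta$ on $G_1$ \emph{invariant} if $d_0^*\eta$ and $d_1^*\eta$ agree on every fiber of $d_2\colon G_2\to G_1$. The exterior derivative of an invariant form is invariant.

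\emph{The Maurer--Cartan form.} The zero section splits the fibration $TG\to G(\mathrm{pt})$. So $\g$ is the kernel of $\pi_1(TG)\to\pi_1(G(\mathrm{pt}))$. For $v\in T_gG_1$, define
\[
\theta(v)=[0_g]^{-1}[v]\in\g .
\]
Near any point of the diagonal, choose a section $\sigma(g,g')$ of the submersion $(d_2,d_1)\colon G_2\to G_1\times G_1$ with $\sigma(g,g)=s_1g$. Let $\lambda_g\colon T_gG_1\to T_eG_1$ be the derivative of $g'\mapsto d_0\sigma(g,g')$ at $g'=g$. The derivative of $\sigma(g,-)$ along $v$ is a $2$-simplex of $TG$ whose faces $d_2,d_1,d_0$ are $0_g,v,\lambda_gv$. So $\theta(v)=[\lambda_gv]$, and $\theta$ is a smooth $\g$-valued $1$-form. It is invariant: if $w\in T_xG_2$ has $d_2w=0_{d_2x}$, then
\[
[d_1w]=[0_{d_2x}][d_0w],\qquad [0_{d_1x}]=[0_{d_2x}][0_{d_0x}] .
\]

Let $\eta$ be any invariant form. Pulling back along $\sigma(g,-)$ gives $\eta_g=\lambda_g^*\eta_e$. Let $w$ be a tangent vector at the base point of $G_2$ with $d_1w=d_2w=0$. Applying invariance to $w$ and to degenerate vectors $s_0v$ shows that $\eta_e(d_0w,-)=0$. Thus $\eta_e$ descends to $\g$, and $\eta=\eta_e(\theta,\dots,\theta)$. In particular, $d\theta=-\frac12[\theta,\theta]$ for a unique skew bracket on $\g$. The equation $d^2\theta=0$ is the Jacobi identity for this bracket. Let $\Gamma'$ be the corresponding simply connected Lie group.

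\emph{Integration.} Let $\pi$ be the fundamental group sheaf of $G$, which is the sheaf of components of $\Omega G$. By invariance, $\theta$ descends to $\pi$ and is preserved by left translation by the points of $\pi$. Local solutions of $F^{-1}dF=\theta$, with values in $\Gamma'$, form a torsor over $\pi$ under the discrete group underlying $\Gamma'$. Its pullback to $\Omega G$ is classified by a map out of $\sh(\Omega G)\simeq\ast$. Every map from $\Omega G$ to a manifold factors uniquely through $\pi$. So there is a unique global solution $F\colon\pi\to\Gamma'$ with any given value at $e$. Take $F(e)=1$. For a point $a$ of $\pi$, the solutions $F(a\cdot-)$ and $F(a)F(-)$ agree at $e$, so they are equal. Thus $F$ defines a morphism $G\to B\Gamma'$.

The derivative of $F$ at $e$ is the projection to $\g$. Hence $\Diff(F)$ induces an isomorphism from the Lie algebra $H_0(\Diff G)$ to the Lie algebra of $\Gamma'$. Every morphism $\Diff G\to\fk$ therefore factors through $\Diff(F)$, and surjectivity follows from Lie's second theorem for $\Gamma'$.

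For injectivity, let $f\colon G\to B\Gamma$ be a morphism. The form $f^{-1}df$ on $G_1$ is invariant, so it is determined by the derivative of $f$ at $e$. This form and the condition $f(e)=1$ determine $f$, by the uniqueness argument above.
\end{proof}

\begin{proposition}\label{prop:vanest}
If $G$ is $\infty$-connected, then $\wh G\to G$ is a cochain equivalence.
\end{proposition}

\begin{proof}
Fix a representation $\rho$ on $V$. Surjectivity is Borel's lemma. Both cochain complexes equal $V$ in degree $0$, so it suffices to prove that $\cO(G)\otimes V\to\cO(\wh G)\otimes V$ is a quasi-isomorphism.

Let $\Phi_{p,q}\subseteq G_{p+q+1}$ consist of the maps $\Delta^p\star\Delta^q\to G$ that send $\Delta^q$ to the base point. This is a bisimplicial manifold, and restriction to $\Delta^p$ is a surjective submersion $\Phi_{p,q}\to G_p$. Form the triple complex of fiberwise forms
\[
\cA^{p,q,k}=\Omega^k(\Phi_{p,q}/G_p)\otimes V,
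\]
with the zeroth coface in the $p$-direction twisted by $\rho$. Let $\wh\cA$ be the corresponding complex of formal forms at the base points. We have a commutative square
\[
\begin{array}{ccc}
\cO(G)\otimes V&\longrightarrow&\operatorname{Tot}\cA\\
\downarrow&&\downarrow\\
\cO(\wh G)\otimes V&\longrightarrow&\operatorname{Tot}\wh\cA .
\end{array}
\]
We show that the bottom, top and right arrows are quasi-isomorphisms. For the bottom arrow, this is the formal Poincar\'e lemma applied for each $p$ and $q$.

\emph{The top arrow.} Fix $p$. Restriction to $\Delta^p$ and to $\{p\}\star\Delta^q$ gives a map $\Phi_{p,\bl}\to G_p\times\Phi_{0,\bl}$ over $G_p$. It is a hypercover, because
\[
\Delta^p\star\pa\Delta^q\ \cup\ \{p\}\star\Delta^q\subseteq\Delta^p\star\Delta^q
\]
is an expansion. Apply (S2) to the sheaf of $k$-forms modulo the ideal generated by $1$-forms from $G_p$. This lets us replace $\Phi_{p,\bl}$ by $G_p\times\Phi_{0,\bl}$.

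On any manifold $M$, the forms depending smoothly on a parameter in $G_p$ give a fine resolution of the constant sheaf with value $C^\infty(G_p)$. So the $(q,k)$-complex computes
\[
H^*\bigl(\|\Phi_{0,\bl}\|;\,C^\infty(G_p)\otimes V\bigr).
\]
Now $\Phi_{0,\bl}$ presents $\Omega G$, so its realization is contractible. The cohomology is therefore $C^\infty(G_p)\otimes V$, as required.

\emph{The right arrow.} Fix $q$ and $k$, and put $P=\Phi_{\bl,q}$. For a vertex $v$ of $\Delta^q$, the inclusions
\begin{gather*}
\Lambda^p_i\star\Delta^q\cup\Delta^p\ \subseteq\ \Delta^p\star\Delta^q,\\
\pa\Delta^p\star\Delta^q\ \subseteq\ \pa\Delta^p\star\Delta^q\cup\Delta^p\star\{v\}\ \subseteq\ \Delta^p\star\Delta^q
\end{gather*}
are expansions. So $P\to G$ is a Kan fibration and $P\to\ast$ is a hypercover. Let $E\to P$ be the vertical tangent bundle of $P\to G$, and let $E_*$ be its fiber at the base point. We claim that both $\cA^{\bl,q,k}$ and $\wh\cA^{\bl,q,k}$ restrict quasi-isomorphically to $\Lambda^kE_*^\vee\otimes V$.

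The relative horn maps of $P\to G$ are submersions. So those of $E^{\oplus k}\to P$ are surjections of vector bundles, and this map is a stalkwise Kan fibration. Its base is stalkwise contractible, so $E_*^{\oplus k}\to E^{\oplus k}$ is a stalkwise weak equivalence. By (S2), it induces a quasi-isomorphism on smooth cochains with coefficients in $\rho$. The alternating multilinear cochains form a natural retract of all smooth cochains: take the coefficient of $t_1\cdots t_k$ in $f(t_1v_1,\dots,t_kv_k)$ and antisymmetrize. This proves the claim for $\cA$.

Filter $\wh\cA^{\bl,q,k}$ by order of vanishing at the base point. The filtration is complete, with graded pieces
\[
\Sym^r(T_\bl P)^\vee\otimes\Lambda^kE_*^\vee\otimes V .
\]
Since $P\to\ast$ is a hypercover, $T_\bl P$ is acyclic. Hence so are the pieces with $r\ge1$. This proves the claim for $\wh\cA$.
\end{proof}

\section{The Lie correspondence}\label{sec:lie}

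Call a tower \textbf{standard} if it is a tower over $\wt{B\Gamma}$ for some Lie group $\Gamma$. Standard towers are $\infty$-connected.

\begin{proposition}\label{prop:lie3}
Every $L\in\LAlg$ is isomorphic to $\Diff T$ for a standard tower $T$.
\end{proposition}

\begin{proof}
Choose $\Gamma$ with Lie algebra $H_0(L)$. Then $\Diff\wt{B\Gamma}\cong H_0(L)$, because $\wt{B\Gamma}\to B\Gamma$ is a level-wise local diffeomorphism. Every finite tower over $\wt{B\Gamma}$ is $\infty$-connected. So the hypotheses of Lemma \ref{lem:realize} hold, by Props.\ \ref{prop:formalVE}, \ref{prop:degone} and \ref{prop:vanest}.
\end{proof}

\begin{proposition}\label{prop:lie2}
Let $1\le n\le\infty$, let $G$ be $n$-connected, and let $H$ be a Lie $n$-group. Then $\tau\colon\uHom^\sharp(G,H)\to\uHom(\wh G,\wh H)$ is a trivial Kan fibration.
\end{proposition}

\begin{proof}
\emph{Step 1: $n=\infty$ and $H$ is a standard tower.} Put $T^{(0)}=\wt{B\Gamma}$. Each $U^i$ is $\infty$-connected, so $\wh G\to U^i$ is a cochain equivalence. Apply Lemma \ref{lem:lift} and pass to the filtered colimit. We find that
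\[
\uHom^\sharp(G,H)\to\uHom(\wh G,H)\times_{\uHom(\wh G,T^{(0)})}\uHom^\sharp(G,T^{(0)})
\]
is a trivial fibration. So it suffices to treat $H=T^{(0)}$. In that case $\tau$ factors as
\[
\uHom^\sharp(G,T^{(0)})\to\uHom^\sharp(G,B\Gamma)\to\uHom(\wh G,B\Gamma)=\uHom(\wh G,T^{(0)}).
\]
The first map is a trivial fibration by Prop.\ \ref{prop:cover}. The second is a bijection of discrete simplicial sets, since both equal $\Hom(\Diff G,\fk)$ by Props.\ \ref{prop:degone} and \ref{prop:formalVE}.

\emph{Step 2: $n=\infty$ and $H$ is arbitrary.} By Prop.\ \ref{prop:lie3} and Thm.\ \ref{thm:formal}, there are a standard tower $T$ and an isomorphism $\wh H\cong\wh T$. Apply Step 1 to the pair $(\wt H,T)$. It shows that this isomorphism is the Taylor series of a morphism $V\to T$, where $V\to\wt H$ is an \'etale hypercover. By Prop.\ \ref{prop:whitehead}, $V\to T$ is a weak equivalence. All arrows in
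\[
H\longleftarrow\wt H\longleftarrow V\longrightarrow T
\]
induce isomorphisms on completions. By Props.\ \ref{prop:cover} and \ref{prop:map}(1), $\uHom^\sharp(G,-)$ sends each of them to a weak equivalence. So $\tau$ is a weak equivalence for $H$, because it is one for $T$. It is a Kan fibration by Prop.\ \ref{prop:map}(2).

\emph{Step 3: $n$ is finite.} A Lie $n$-group $H$ is $(n+1)$-coskeletal, and its $(n+1)$-simplices are determined by their boundaries. So a morphism to $H$ is the same as a morphism of $n$-truncations which sends the boundary of each $(n+1)$-simplex to the boundary of an $(n+1)$-simplex. Consequently, a map of simplicial sheaves that is invertible in degrees $\le n$ and an epimorphism in degree $n+1$ induces a bijection on $\Hom(-,H)$.

A lifting problem for $\tau$ is a map $U^i\wedge\pa\Delta^r_+\to H$ with a formal extension over $\Delta^r$. By (P), it suffices to solve it on some \'etale hypercover of $U^i$. Replace $U^i$ by a good \'etale hypercover $U$. Choose $\wt U\to U$ as in the last assertion of Prop.\ \ref{prop:cover}. By Step 2, the problem has a solution on an \'etale hypercover $V\to\wt U$. Since $\wt U$ and $U$ agree in degrees $\le n$, the object
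\[
V'=\cosk_nV\times_{\cosk_nU}U
\]
is an \'etale hypercover of $U$. The map $V\to V'$ is invertible in degrees $\le n$ and a surjective local diffeomorphism in degree $n+1$. It also induces an isomorphism on completions. By the previous paragraph, applied to $V\wedge A_+\to V'\wedge A_+$ for $A=\Delta^r$ and $A=\pa\Delta^r$, the solution descends to $V'$.
\end{proof}

\begin{theorem}\label{thm:lie}
Statements (1)--(4) of Theorem \ref{main1} hold.
\end{theorem}

\begin{proof}
Statement (1) follows from Props.\ \ref{prop:cover} and \ref{prop:whitehead}, together with (R4). Statement (3) is Prop.\ \ref{prop:lie3}.

For (2), Prop.\ \ref{prop:lie2} and Thm.\ \ref{thm:formal} show that the composite
\[
\uHom^\sharp(G,H)\to\uHom(\wh G,\wh H)\to\Hom\bigl(\Diff G,\Diff(H^{\Delta^\bl})\bigr)
\]
is a trivial Kan fibration. By Prop.\ \ref{prop:map}(3), Thm.\ \ref{thm:formal} and the naturality of $\kappa$, it models the map $\Map(G,H)\to\Map(\Diff G,\Diff H)$. Its surjectivity on vertices is the strict statement.

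We now show that the connectivity hypothesis is sharp. For finite $n$, take the Eilenberg--Mac\,Lane objects $G=K(U(1),n)$ and $H=K(\R,n)$. They are Lie $n$-groups with isomorphic completions. The realization of $G$ is a $K(\mathbb Z,n+1)$, so $G$ is $(n-1)$-connected. By Prop.\ \ref{prop:map}, a point of $\Map(G,H)$ is represented by a smooth real $n$-cocycle on an \'etale hypercover of $G$. By (S2), its class lies in the smooth cohomology group $H^n(G;\R)=\Hom(U(1),\R)=0$. So it induces zero on the homology of the tangent complexes, and the isomorphism $\Diff G\cong\Diff H$ does not integrate.

For $n=\infty$, suppose that $\Map(G,H)\to\Map(\Diff G,\Diff H)$ is an equivalence for every $H$. Then $\Map(G,-)\to\Map(\wt G,-)$ is an equivalence. By the Yoneda lemma, $\wt G\to G$ is invertible in $\LGrp[W^{-1}]$, so $G$ is $\infty$-connected.

For (4), choose for each $L$ an $\infty$-connected $T_L$ and an isomorphism $L\cong\Diff T_L$. By (2), the map $\Map(T_L,H)\to\Map(L,\Diff H)$ is an equivalence for all $H$. So $\Diff$ has a left adjoint $L\mapsto T_L$. Its unit is invertible, so it is fully faithful. Its essential image consists of $\infty$-connected objects, because $\|{-}\|$ inverts weak equivalences. Conversely, if $G$ is $\infty$-connected, then by (2) both $G$ and $T_{\Diff G}$ corepresent $\Map(\Diff G,\Diff(-))$. So they are equivalent.
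\end{proof}

\appendix
\section{Construction of \'etale hypercovers}\label{app}

The difficulty in Prop.\ \ref{prop:etale} is to find contractible neighborhoods of the degenerate simplices. For $G=B\Gamma$, this is done in \cite{RW} using the theory of stratified spaces. We use vector fields instead. The following lemma is the familiar normalization argument for cosimplicial groups; \cite{CdH} uses a related extension lemma.

\begin{lemma}\label{lem:extend}
Let $Z_\bl$ be an $n$-truncated simplicial manifold. Let $f_0,\dots,f_{n-1}\colon Z_{n-1}\to\R^N$ be smooth maps with $f_is_j=f_js_{i-1}$ for $j<i$. Let $D\subseteq\{0,\dots,n-1\}$. Then there is a smooth $f'\colon Z_n\to\R^N$ with $f's_i=f_i$ for all $i\in D$.

Suppose in addition that $x\in Z_n$ lies in the image of $s_i$ for all $i\in D$. Let $f\colon Z_n\to\R^N$ be smooth, and suppose that $fs_i$ and $f_i$ have the same $r$-jet at $d_ix$ for all $i\in D$, where $r\le\infty$. Then $f'$ can be chosen with the same $r$-jet at $x$ as $f$.
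\end{lemma}

\begin{proof}
Start with the given $f$, or with $f=0$. Run through $D$ in increasing order, and at the index $i$ replace $f$ by
\[
f+(f_i-fs_i)\,d_{i+1}.
\]
This achieves $fs_i=f_i$. For $j<i$ in $D$, the composite of the added term with $s_j$ is
\[
(f_is_j-fs_is_j)\,d_i=(f_j-fs_j)\,s_{i-1}d_i=0 .
\]
So the earlier conditions persist. Under the jet hypothesis, the added term has zero $r$-jet at $x$, since $d_{i+1}x=d_ix$.
\end{proof}

Let $\xi$ be a vector field with a zero $x$ at which its linearization is the identity. The \emph{basin} of $x$ is the set of points whose backward trajectory exists for all time and converges to $x$. It is open. It is also contractible, because the backward flow carries each of its compact subsets into a small ball around $x$. Call a vector field \emph{radial} if every component of the manifold is the basin of such a zero.

\begin{proof}[Proof of Proposition \ref{prop:etale}]
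We construct $U_m$ and $s\colon U_m\to Q_m$ by induction on $m$, together with radial vector fields $\xi_m$ on $U_m$ that are related by the degeneracy maps. Put $U_0=\ast$. Suppose that everything has been constructed in degrees less than $n$. Put
\[
Z=\Hom(\pa\Delta^n,U)\times_{\Hom(\pa\Delta^n,G)}G_n .
\]
The projection $Z\to G_n$ is a local diffeomorphism. Placing $Z$ in degree $n$ extends $U_{<n}$ to an $n$-truncated simplicial manifold. Let $Y\to Z$ be the pullback of the degree $n$ matching map of $Q\to G$. It is a surjective submersion. The maps $s_i\circ s\colon U_{n-1}\to Q_n$ define lifts $t_i\colon U_{n-1}\to Y$ of $s_i\colon U_{n-1}\to Z$, and $t_is_j=t_js_{i-1}$ for $j<i$.

Let $\sigma$ be an $n$-simplex, necessarily degenerate, of the simplicial set freely generated by the truncated simplicial set $\pi_0U_{<n}$. Let $D$ be the set of $i$ such that $\sigma=s_i\sigma_i$ for some, necessarily unique, component $\sigma_i$ of $U_{n-1}$. Degeneracies carry zeros to zeros. If $j<i$ both lie in $D$, then $\sigma_i=s_j\nu$ and $\sigma_j=s_{i-1}\nu$ for a component $\nu$ of $U_{n-2}$. Hence the zeros of $\xi_{n-1}$ in the components $\sigma_i$ have a common image $x\in Z$ under the maps $s_i$. We construct a component $U_\sigma$ of $U_n$ in two steps.

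\emph{The section.} Embed $Y$ in $Z\times\R^N$ over $Z$. Since $Y\to Z$ is a submersion, an open neighborhood of $Y$ retracts onto $Y$ over $Z$. Apply Lemma \ref{lem:extend} to the $\R^N$-components of the $t_i$, and then retract. This gives a section $t$ of $Y$ over an open set $Z_\sigma\subseteq Z$ containing $s_i(U_{n-1})$ for all $i\in D$, with $ts_i=t_i$. If $\hat s$ is given and $\sigma$ is the base point, then $\hat s$ defines a formal section of $Y$ at $x$. It is compatible with the $t_i$ by induction. Borel's lemma and the case $r=\infty$ of Lemma \ref{lem:extend} let us choose $t$ with this Taylor series.

\emph{The vector field.} Choose an embedding $\iota\colon Z\to\R^N$, and a vector field $\eta$ on $Z$ that vanishes at $x$ with linearization the identity. Apply Lemma \ref{lem:extend} with $r=1$ to
\[
f=\iota_*\circ\eta,\qquad f_i=\iota_*\circ(s_i)_*\circ\xi_{n-1}.
\]
Project the result orthogonally onto $TZ$. We obtain a vector field $\xi$ on $Z$ that has the same $1$-jet at $x$ as $\eta$, and is $s_i$-related to $\xi_{n-1}$ for each $i\in D$. Let $U_\sigma$ be the basin of $x$ for $\xi|_{Z_\sigma}$. It contains $s_i(\sigma_i)$ for each $i\in D$, since $s_i$ carries trajectories to trajectories.

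Finally, cover $Z$ by countably many coordinate balls over which $Y$ has sections, and give each ball its Euler vector field. Let $U_n$ be the disjoint union of these balls and all the $U_\sigma$. Then $U_n\to Z$ is a surjective local diffeomorphism, and it defines the face maps. Let $s_i\colon U_{n-1}\to U_n$ send a component $\nu$ into $U_{s_i\nu}$. The simplicial identities hold because they hold in $Z$ and for the labels $\sigma$. The chosen sections define $s\colon U_n\to Q_n$, and the chosen vector fields define $\xi_n$. This completes the induction.

The resulting map $U\to G$ is an \'etale hypercover. In particular it is a Kan fibration, so $U$ is a Lie $\infty$-group. It is good because each $\xi_m$ is radial.
\end{proof}

\end{document}
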